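# Averaged Glauber Dynamics Solves Tensor PCA at Every Constant Multiple of the Algorithmic Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tensor PCA asks for a vector in $\{\pm1\}^N$, given its $k$-th tensor power plus Gaussian noise. Das and Schramm recently proved that Glauber dynamics with annealing and ergodic averaging recovers this vector from a cold start, provided the signal-to-noise ratio $\lambda$ exceeds a sufficiently large constant times $N^{(k-2)/4}$. Global algorithms succeed at every positive constant, and Das and Schramm asked whether a local chain can do the same. We show that it can, if the ergodic average is taken with signed weights along a short ladder of temperatures. For every fixed $\ell$, the algorithm recovers the vector exactly in time $N^{O(\ell)}$ when $\lambda\gtrsim(N/\ell)^{(k-2)/4}$, which is the tradeoff of the Kikuchi hierarchy. For large constants, we also reduce the averaging time from $N^{2k+o(1)}$ to $N^{k/2+o(1)}$, and show that near the threshold a single constant temperature suffices.

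## 1 Introduction

We study how weak a signal a local Markov chain can find in the spiked tensor model of Richard and Montanari [RM14]. Fix $k\ge3$. An unknown $x^\star\in\{\pm1\}^N$ is observed through
$$Y=\lambda\sqrt N\,\theta^{\otimes k}+G,\qquad \theta\doteq x^\star/\sqrt N,$$
where $G$ is a symmetrized standard Gaussian tensor. An estimator achieves *strong recovery* if it agrees with $x^\star$ on all but $o(N)$ coordinates, and *exact recovery* if it equals $x^\star$. For even $k$, both are understood up to a global sign.

Polynomial-time recovery is believed to begin at the scale
$$\lambda_{\rm ALG}\doteq N^{(k-2)/4}.$$
This threshold has no critical constant. For every $c>0$, global algorithms succeed at $\lambda=c\lambda_{\rm ALG}$ in polynomial time, with an exponent that grows as $c$ decreases [KX26, Li25].

Local Markov chains were long thought to need $\lambda\gtrsim N^{(k-2)/2}$ [BGJ20]. Recent work shows that averaging along the trajectory brings them to the scale $\lambda_{\rm ALG}$ [WDL26, DS26a, DS26b]. In particular, Das and Schramm [DS26a] obtain strong recovery by Glauber dynamics for $\lambda\ge C\lambda_{\rm ALG}$, with $C$ a large constant. They leave open the following question [DS26a, §1.3].

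> *Can averaged annealed Glauber dynamics trade running time for signal strength, and so succeed at every constant multiple of $\lambda_{\rm ALG}$?*

### 1.1 Our Results

Let $H(x)\doteq N^{-(k-1)/2}\langle Y,x^{\otimes k}\rangle$. Throughout, $d=1$ if $k$ is odd and $d=2$ if $k$ is even. Our algorithm keeps the two phases of [DS26a]. Its first phase now visits several temperatures, and the average gives each a deterministic weight, which may be negative.

---

**Algorithm 1: Annealed Glauber Dynamics with Weighted Ergodic Averaging**

**Input:** Hamiltonian $H$, $d\in\{1,2\}$, inverse temperatures $\beta_1<\dots<\beta_L$ and $\beta$, weights $w_1,\dots,w_L\in\mathbb R$, and times $T_{\rm av},T$.

1. From a uniformly random state, run Glauber dynamics $(\tilde X_t)$ at $\beta_1,\dots,\beta_L$ in turn, for time $T_{\rm av}$ each.
2. Accumulate $\displaystyle h=\sum_{j=1}^Lw_j\bar M_j$, where $\displaystyle \bar M_j=\frac1{T_{\rm av}}\int_{(j-1)T_{\rm av}}^{jT_{\rm av}}\tilde X_t^{\otimes d}\,dt$.
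3. If $d=1$, draw the spins of $X_0$ independently with means $\tanh h_i$. If $d=2$, let $X_0$ be the sign vector of a top eigenvector of $h$, with all ties broken at random.
4. Run Glauber dynamics $(X_t)$ at $\beta$ from $X_0$ for time $T$.

**Output:** $X_T$.

---

**Theorem 1.1 (Informal).** *Fix $k\ge3$ and $\beta>0$. For every fixed integer $\ell\ge1$, if*
$$\lambda\ge C_{\beta,k}\,(N/\ell)^{(k-2)/4},$$
*then Algorithm 1 with $L=O_k(\ell)$, $T_{\rm av}=N^{O_k(\ell)}$ and $T=3\log N$ achieves exact recovery with probability $1-o(1)$. In particular, for every $c>0$ it succeeds at $\lambda=c\lambda_{\rm ALG}$ in polynomial time.*

Our second result speeds up the regime treated in [DS26a]. There the averaging time is $N^{2k+o(1)}$ for odd $k$ and $N^{2k+2+o(1)}$ in general, and the first phase runs at a polynomially high temperature.

**Theorem 1.2 (Informal).** *Fix $k\ge3$ and $\beta>0$. If $\lambda\ge C_{\beta,k}\lambda_{\rm ALG}$, then Algorithm 1 with $L=1$ and $T_{\rm av}=O(N^{k/2}\log^2N)$ achieves exact recovery with probability $1-o(1)$. If also $\lambda\le N^{(k-2)/2-1/5}$, both phases can use the same constant temperature, with $T_{\rm av}=O(\lambda^{-2}N^{k-1}\log^2N)$.*

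The formal versions are Theorems 6.1 and 7.1.

**Remark 1.3.** A long trajectory determines $H$ to high accuracy, so one could reconstruct the tensor and then run a global algorithm. Algorithm 1 does not do this. It accesses $H$ only through Glauber updates. Besides the current state, it stores one running sum, a vector for odd $k$ and an $N\times N$ matrix for even $k$, however large $\ell$ is.

### 1.2 Prior Work

**The smooth tradeoff.** The Kikuchi hierarchy of Wein, El Alaoui and Moore [WEM19] succeeds in time $N^{O(\ell)}$ at $\lambda\gtrsim(N/\ell)^{(k-2)/4}\sqrt{\log N}$, matching earlier sum-of-squares bounds. Kothari and Xu [KX26] removed the logarithm, and Li [Li25] reached every constant by counting weighted hypergraphs. Degree-$D$ polynomials fail to detect the spike when $\lambda\ll(N/D)^{(k-2)/4}$ [KWB22]. Our gain comes from the superexponential number of connected tensor networks. This mechanism is not new: it drives [Li25] and the tensor cumulants of Kunisky, Moore and Wein [KMW24]. Our contribution is to find these networks in the temperature dependence of an ergodic average.

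**Averaged local algorithms.** Biroli, Cammarota and Ricci-Tersenghi [BCR20] proposed averaging gradients over replicas. Wei, Damian and Lee [WDL26] analyzed the first and second ergodic moments of Langevin dynamics at vanishing inverse temperature. Das and Schramm treated Glauber dynamics [DS26a] and spherical Langevin dynamics [DS26b], the latter with averaging time $N^{2k-2+o(1)}$ for odd $k$. These three analyses use only the response of first order in the inverse temperature. We take from [DS26a] the two-phase design, the notion of critical correlation, and the *reverse planting* change of measure, which we extend to a wider class of warm starts.

**Tools.** Richardson extrapolation of averaged iterates is a known way to remove bias [DDB20]. We use it to cancel the leading terms and keep a later one. Our norm bounds follow the iteration method of Bandeira, Lucca, Nizić-Nikolac and van Handel [BLNvH24], with the dependence on the degree made explicit. Theorem 1.2 uses the high temperature mixing theorem of Anari, Jain, Koehler, Pham and Vuong [AJKPV23].

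### 1.3 Discussion and Open Problems

Under the uniform prior, $x^\star$ is itself a sample from the posterior. Exact recovery therefore implies that the output, multiplied by a random sign when $k$ is even, samples the posterior up to $o(1)$ expected total variation distance.

Our failure probabilities are weaker than the $\exp(-N^{1/2-o(1)})$ that [DS26a] obtain for strong recovery, and Algorithm 1 is told the parity of $k$. We treat only fixed $\ell$, so the subexponential part of the tradeoff remains open for local chains. We do not know whether nonnegative weights can reach every constant. Finally, Theorem 1.2 lowers the operation count from $N^{3k+o(1)}$ to $N^{3k/2+o(1)}$, which is still short of the near-linear $N^{k+o(1)}$ asked for in [DS26a].

### Organization

Section 2 outlines the argument and Section 3 collects preliminaries. Section 4 separates signal from noise in the Taylor coefficients of the Gibbs moments, and Section 5 extracts these coefficients from the trajectory. Sections 6 and 7 prove the two main theorems. Appendix A proves an auxiliary matrix inequality.

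## 2 Proof Sketch

Write
$$H=V+H_0,\qquad V(x)=N\lambda\, m(x)^k,\qquad m(x)=\langle x^\star,x\rangle/N,$$
where $H_0$ is the pure $k$-spin Hamiltonian built from $G$. Let $\pi$ be the uniform measure on $\{\pm1\}^N$, and set $\rho\doteq\lambda/\lambda_{\rm ALG}$.

### 2.1 Beyond Linear Response

At inverse temperature $\beta$, the ergodic average of $x^{\otimes d}$ converges to the Gibbs moment. Near $\beta=0$ this has an expansion
$$M(\beta)\doteq\frac{\mathbb E_\pi[x^{\otimes d}e^{\beta H}]}{\mathbb E_\pi[e^{\beta H}]}=\sum_{n\ge0}B_n\,(\beta/\lambda_{\rm ALG})^n.\tag{2.1}$$
The warm start of [DS26a] comes from $B_1$. For odd $k$ its correlation with $x^\star$ is of order $\rho N^{-1/4}$. The second phase needs a correlation $a$ with $\lambda a^{k-2}$ large, and this forces $\rho$ to be large.

The coefficient $B_n$ is a joint cumulant, and hence a sum over connected networks of $n$ copies of $Y$. Up to relabeling there are roughly $\phi_n\approx n^{(k-2)n/2}$ such networks. Their signals add coherently, while their noise terms add in quadrature. The correlation of $B_n$ is therefore about
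$$\rho^n\sqrt{\phi_n}\,N^{-1/4}\approx\big(\rho\, n^{(k-2)/4}\big)^nN^{-1/4}.$$
For any $\rho>0$, this suffices once $n$ is a large enough constant. For even $k$, the same factor lifts the spike of $B_n$ above the operator norm of its noise. A finite difference over $2n$ temperatures isolates $B_n$, and determines the weights in Algorithm 1.

### 2.2 The Second Phase

The warm start now depends nonlinearly on all of the disorder, so the Gaussian conditioning of [DS26a] is unavailable. We use instead that $h$ is within distance $O(a\sqrt N)$ of a vector $\zeta$ independent of $x^\star$. Because the rounding is randomized, replacing $h$ by $\zeta$ costs only $O(Na^2)$ in log-likelihood. Reverse planting can absorb this cost.

### 2.3 Averaging at Constant Temperature

At a typical state, $V$ has size $\lambda N^{-(k-2)/2}$, which is $o(1)$ near the threshold. At a small constant $\beta$, the chain therefore equilibrates to a slight tilt of the Gibbs measure of $H_0$ and stays there for polynomial time. A second moment computation shows that linear response remains accurate for this tilted measure.

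## 3 Notation and Preliminaries

The norm $\|\cdot\|$ is the entrywise Euclidean norm, and $\|\cdot\|_{\rm op}$ is the operator norm. Vectors count as one-column matrices. Constants $C,c$ are universal, and subscripts list all other dependencies. In particular, $C_k$ never depends on $n$ or $\ell$.

The symbols $O(\cdot)$ and $o(\cdot)$ refer to $N\to\infty$ with $k,\beta,n$ fixed, and are uniform in $\lambda$. We write $O_{\mathbb P},o_{\mathbb P}$ for bounds in probability. An event holds *with overwhelming probability* (w.o.p.) if, for some $\gamma>0$ and all large $N$, it fails with probability at most $\exp(-N^\gamma)$.

Symmetrizing $G$ does not change $H$, so we take its entries to be i.i.d. $\mathcal N(0,1)$. Coordinate sign flips preserve the law of $G$ and commute with Algorithm 1. The success probability is thus the same for every $x^\star$, and we take $x^\star\sim\pi$ independent of $G$.

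### 3.1 Glauber Dynamics

Let $\partial_if(x)=\frac12[f(x_{\neg i},+1)-f(x_{\neg i},-1)]$, and let $\nabla f$ and $\nabla^2f$ be the corresponding gradient and Hessian. Let $\nu_h$ be the law on $\{\pm1\}$ with mean $\tanh h$, or the product of such laws when $h$ is a vector. Glauber dynamics resamples each site $i$ at rate one from $\nu_{\beta\partial_iH(x)}$.

Since $(\log\cosh)''\le1$,
$$\sum_{z=\pm1}\frac{\nu_{h+\Delta}(z)^2}{\nu_h(z)}=\frac{\cosh h\,\cosh(h+2\Delta)}{\cosh^2(h+\Delta)}\le e^{\Delta^2}.\tag{3.1}$$
By the mean value theorem, if $m(x)\ge4/N$ then
$$k\lambda\,(m(x)/2)^{k-1}\le x_i^\star\,\partial_iV(x)\le k\lambda\,(2m(x))^{k-1}.\tag{3.2}$$

**Lemma 3.1 (Regularity of the Disorder [DS26a, §3.2]).** *With probability at least $1-e^{-c_kN}$, every $x\in\{\pm1\}^N$ satisfies*
$$|H_0(x)|\le C_kN,\qquad\|\nabla H_0(x)\|^2\le C_kN,\qquad\|\nabla^2H_0(x)\|_{\rm op}\le C_k.$$

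### 3.2 Wick Polynomials and Matrix Chaos

Let $\mathcal H=(\mathbb R^N)^{\otimes k}$. The *Wick ordering* of a polynomial $P$ on $\mathcal H$ is $\mathcal WP(Y)=\mathbb E\,P(Y+\mathrm iG')$, where $G'$ is an independent copy of $G$. The operator $\mathcal W$ commutes with translations. Acting termwise on power series, it sends $e^{\langle u,Y\rangle}$ to $e^{\langle u,Y\rangle-\|u\|^2/2}$. Testing on exponentials gives the product formula
$$\mathcal WP_1\cdot\mathcal WP_2=\sum_{r\ge0}\frac1{r!}\,\mathcal W\langle D^rP_1,D^rP_2\rangle,\tag{3.3}$$
where $D$ is the derivative in $Y$.

Let $K\in\mathbb R^{d_1\times d_2}\otimes\mathcal H^{\otimes l}$. We call the $l$ copies of $\mathcal H$ its *slots*. Write $I_l(K)$ for the Wick ordering of $Y\mapsto K[Y^{\otimes l}]$, evaluated at $G$. Then $\mathbb E\|I_l(K)\|^2\le l!\,\|K\|^2$. We also use Gaussian hypercontractivity [dG99, §3.2]: a polynomial $P$ of degree $l$ with values in any normed space satisfies
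$$(\mathbb E\|P(G)\|^p)^{1/p}\le C_l\,p^{l/2}\,\mathbb E\|P(G)\|,\qquad p\ge1.\tag{3.4}$$

A *flattening* of $K$ is a matrix obtained by assigning each matrix index and each slot either to the rows or to the columns. Following [BLNvH24], we define two parameters:

- $\sigma(K)$ is the largest operator norm of a flattening with the first matrix index in the rows and the second in the columns.
- $v(K)$ is the largest operator norm of a flattening with both matrix indices in the columns and at least one slot in the rows. It is $0$ if $l=0$.

**Lemma 3.2 (Norms of Matrix Chaos).** *Let $l$ be fixed, let $d_1,d_2\le{\rm poly}(N)$, and let $K$ be symmetric in its slots. Then $\mathbb E\|I_l(K)\|_{\rm op}\le{\rm polylog}(N)\,\sigma(K)$, and w.o.p.*
$$\|I_l(K)\|\le\sqrt{l!}\,\|K\|+N^{1/8}v(K),\qquad\|I_l(K)\|_{\rm op}\le C^l\sqrt{l!}\,\sigma(K)+N^{1/8}v(K).$$

The proof is in Appendix A.

## 4 Taylor Coefficients of the Gibbs Moments

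Consider a *root* carrying $d$ legs and $n$ *slots* carrying $k$ legs each. A *diagram* is a partition of these $kn+d$ legs into blocks of even size. It is a *pairing* if all blocks have size two. It is *connected* if its blocks link the root and all the slots into one component.

Let $q_n$ be the number of pairings and $p_n$ the number of connected pairings. Set
$$\phi_n\doteq p_n/n!,\qquad\Lambda\doteq\rho\,n^{(k-2)/4}.$$
This section proves the following description of the coefficient $B_n$ in (2.1).

**Theorem 4.1 (Signal-Noise Decomposition of the $n$-th Coefficient).** *There are $n_0=n_0(k)\ge3$ and $C_k$ such that the following holds for every fixed odd $n\ge n_0$, whenever $\Lambda\ge C_k$. We have $\rho^n\sqrt{\phi_n}\ge2^n$, and w.o.p.:*

1. *If $k$ is odd, then $B_n=\rho^n\phi_n(\theta+E)+\xi$, where $\xi$ is a function of $G$ alone and $\|\xi\|\le2\sqrt{\phi_n}\,N^{1/4}$.*
2. *If $k$ is even, then $B_n=\rho^n\phi_n(\theta\theta^\top+E)$.*

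*In both cases $\|E\|_{\rm op}\le C_k/\Lambda+o(1)$.*

### 4.1 Counting Diagrams

**Lemma 4.2.** *For odd $n\ge n_0(k)$ and $0\le l\le n$,*
$$q_n\ge(n/2)^{kn/2},\qquad q_{n-l}\le(2/n)^{kl/2}q_n,\qquad p_n\ge q_n/2.$$

*Proof.* Let $2r=kn+d$. Then $q_n=(2r-1)!!\ge r!$, so the $r$ factors of $q_n$ have geometric mean at least $r/e\ge n/2$. This gives the first bound. If $q_{n-l}\ne0$, then $q_n/q_{n-l}$ is the product of the $kl/2$ largest factors, which gives the second.

A uniform pairing matches a given set of $2s$ legs within itself with probability $\binom rs/\binom{2r}{2s}\le\binom{2r}{2s}^{-1/2}$. In a disconnected pairing, this happens to the legs of some nonempty set of slots. Since $\binom{kn+d}{kl}\ge\binom nl^k$ and $k\ge3$,
$$1-\frac{p_n}{q_n}\le\sum_{l=1}^{n-1}\binom nl^{-1/2}+\binom{kn+d}{d}^{-1/2}.$$
The right side tends to $0$ as $n\to\infty$. ∎

### 4.2 The Diagram Expansion

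Put $y=N^{-1/4}x$ and $y^\star=N^{-1/4}x^\star$, so that
$$\lambda_{\rm ALG}H(x)=\langle Y,y^{\otimes k}\rangle,\qquad Y=\rho\,(y^\star)^{\otimes k}+G.$$
Let $K_n\in(\mathbb R^N)^{\otimes d}\otimes\mathcal H^{\otimes n}$ be the joint cumulant under $\pi$ of $x^{\otimes d}$ and $n$ copies of $y^{\otimes k}$. Then $B_n=K_n[Y^{\otimes n}]/n!$. Also let $Q_n=\mathbb E_\pi[y^{\otimes kn}]\in\mathcal H^{\otimes n}$.

For a diagram $\Gamma$, let $J_\Gamma$ be the tensor whose entry is $1$ when the indices are constant on each block, and $0$ otherwise. Let $c_\Gamma$ be the product, over the blocks $b$, of the $|b|$-th cumulant of a uniform sign. Thus $c_\Gamma=1$ for pairings. The Leonov–Shiryaev formula [LS59] writes a cumulant of products as a sum over connected partitions of the factors. Here it reads
$$K_n=\sum_{\Gamma\text{ connected}}c_\Gamma\,N^{-kn/4}J_\Gamma.\tag{4.1}$$
The moment tensor $Q_n$ has the same expansion over all diagrams with no root.

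For $j+l=n$, let $K_{j,l}$ and $Q_{j,l}$ be obtained by inserting $(y^\star)^{\otimes k}$ into $j$ of the slots. The legs of these slots are *signal legs*. All other legs, including those of the root, are *open*.

After this insertion, any flattening of $J_\Gamma$ is a tensor product over blocks. A block with $s$ signal legs contributes a factor of norm at most

- $N^{1-s/4}\le N^{1/2}$, if it has no open legs;
- $N^{1/2-s/4}$, if it has open legs on one side only;
- $1$, if it has open legs in both the rows and the columns.

A pairing has $(kn+d)/2$ blocks, and every other diagram has fewer. Hence
$$\text{each flattening of }N^{-kn/4}J_\Gamma\text{ has operator norm at most }N^{d/4-{\rm loss}},\tag{4.2}$$
where the *loss* is the sum of

- $1/2$ for each block meeting both the rows and the columns;
- $1/4$ for each other block containing both signal and open legs;
- $1/2$ if $\Gamma$ is not a pairing.

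Placing all open legs on one side gives the Euclidean norm. For diagrams with no root, (4.2) holds with $d$ replaced by $0$.

**Lemma 4.3 (Bounds on the Kernels).** *Let $j+l=n\ge1$ be fixed.*

1. *$\|Q_{j,l}\|=O(1)$ and $v(K_{j,l})=O(N^{-d/4})$.*
2. *$\|K_{n,0}-p_n\theta^{\otimes d}\|=o(1)$. For $j,l\ge1$, $\ \|K_{j,l}\|\le q_j(kl+2)^2(kl)^{kl/4}+o(1)$.*
3. *For odd $k$, $\ \|K_{0,n}\|\le(1+o(1))\sqrt{q_n}\,N^{1/4}$. For even $k$, $\ \sigma(K_{0,n})\le(kn+2)^2(kn)^{kn/4}+o(1)$.*

*Proof.* The number of diagrams and the coefficients $c_\Gamma$ are $O(1)$. For even $r$, let $\Pi_r$ be the sum of $J_\Gamma$ over all pairings of $r$ legs. This is the $r$-th moment tensor of a standard Gaussian vector. So, for independent standard Gaussian vectors $g,g'$,
$$\|\Pi_r\|^2=\mathbb E\langle g,g'\rangle^r=(1+o(1))(r-1)!!\,N^{r/2},\qquad(r-1)!!\le r^{r/2}.\tag{4.3}$$

*Part 1.* The bound on $Q_{j,l}$ is immediate from (4.2). Now take a flattening counted by $v$ and a connected diagram. Call a block a *row boundary* if it contains a row leg and a leg that is not a row leg. Define *column boundaries* likewise. A block that is a boundary of one kind loses $1/4$, and a block of both kinds loses $1/2$.

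By connectedness there is a boundary of each kind. The loss is therefore at least $1/2$, and at least $1$ for a non-pairing. If $k$ is even, the numbers of row legs and of column legs are both even. A pairing then has at least two boundaries of each kind, and its loss is at least $1$. In every case the loss is at least $d/2$, as required.

*Part 2.* Put all open legs on one side. A connected diagram has a block containing both signal and open legs, and for even $k$ a connected pairing has at least two. By (4.2), all diagrams contribute $o(1)$ except the pairings with exactly $d$ such blocks. When $l=0$, these are the $p_n$ connected pairings, and each contributes $\theta^{\otimes d}$.

For $l\ge1$, we may assume $x^\star=(1,\dots,1)$, because $J_\Gamma$ is invariant under coordinate sign flips. The surviving terms are then entrywise nonnegative, so dropping the connectedness requirement can only increase the norm. There are at most $(kl+2)^2$ choices for the $d$ open legs that meet the signal. There are at most $q_j$ ways to pair up these legs and the signal legs. For each choice, the sum over pairings of the remaining legs is $N^{-kl/4}\theta^{\otimes d}\otimes\Pi_{kl}$, up to the order of the legs. Now apply (4.3).

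*Part 3.* For odd $k$, non-pairings contribute $O(N^{-1/4})$. The sum over connected pairings is entrywise at most $N^{-kn/4}\Pi_{kn+1}$, and (4.3) gives the claim.

For even $k$, a flattening counted by $\sigma$ has $r$ row legs and $r'$ column legs, where $r,r'$ are odd and $r+r'=kn+2$. Some block must meet both sides. By (4.2), all diagrams contribute $o(1)$ except the pairings with exactly one such block. Their sum is entrywise dominated by a sum of $rr'$ matrices, each of operator norm $N^{-kn/4}\|\Pi_{r-1}\|\,\|\Pi_{r'-1}\|$. Again (4.3) gives the claim. ∎

### 4.3 Wick Ordering the Coefficients

Lemma 3.2 applies to Wick ordered polynomials, and $B_n$ is not one. The difference turns out to be negligible, because $\|y\|$ is constant on the hypercube.

**Lemma 4.4.** *For fixed $n$, w.o.p. $\|B_n-\mathcal WB_n\|=o((1+\rho)^n)$, where both polynomials are evaluated at $Y$.*

*Proof.* Consider the formal power series
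$$Z(t)=\mathbb E_\pi e^{t\langle Y,y^{\otimes k}\rangle}=\sum_s\frac{t^s}{s!}Q_s[Y^{\otimes s}],\qquad B(t)=\sum_st^sB_s.$$
By definition, $BZ=\mathbb E_\pi[x^{\otimes d}e^{t\langle Y,y^{\otimes k}\rangle}]$. Since $\|y^{\otimes k}\|^2=N^{k/2}$ for every $x$, Wick ordering multiplies both $Z$ and $BZ$ by $e^{-t^2N^{k/2}/2}$. Hence $\mathcal W(BZ)=B\cdot\mathcal WZ$. Subtracting this from (3.3) gives
$$\mathcal WB-B=\frac{R}{\mathcal WZ},\qquad R\doteq\sum_{r\ge1}\frac1{r!}\mathcal W\langle D^rB,D^rZ\rangle.\tag{4.4}$$

Substitute $Y=\rho(y^\star)^{\otimes k}+G$. The coefficient of $t^s$ in $\mathcal WZ$ is a fixed linear combination of the terms $\rho^jI_l(Q_{j,l})$ with $j+l=s$. By Lemma 4.3, its $L^2$ norm is $O((1+\rho)^s)$.

The coefficient of $t^s$ in $R$ is a fixed linear combination of the terms
$$\rho^{j+j'}I_{l+l'-2r}(K_{j,l}\otimes_rQ_{j',l'}),\qquad j+l+j'+l'=s,\quad r\ge1,$$
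where $\otimes_r$ contracts $r$ slots. This contraction applies a flattening counted by $v(K_{j,l})$ to $Q_{j',l'}$. Therefore
$$\|K_{j,l}\otimes_rQ_{j',l'}\|\le v(K_{j,l})\,\|Q_{j',l'}\|=O(N^{-1/4}),$$
and the coefficient has $L^2$ norm $O(N^{-1/4}(1+\rho)^s)$.

By (3.4), w.o.p. none of these coefficients with $s\le n$ exceeds its $L^2$ bound by more than a factor $N^{1/(10n)}$. The series $\mathcal WZ$ has constant term $1$, and $R$ has constant term $0$. So the coefficient of $t^n$ in (4.4) is a fixed sum of products of at most $n$ coefficients, of total order $n$, exactly one of which comes from $R$. Its norm is $O(N^{1/10-1/4}(1+\rho)^n)$. ∎

### 4.4 Proof of Theorem 4.1

Since $\Lambda\ge1$, the ratio $\rho$ is bounded below in terms of $n$, and the error in Lemma 4.4 is $o(\rho^n)$. It remains to analyze
$$\mathcal WB_n=\frac1{n!}\sum_{l=0}^n\binom nl\rho^{n-l}I_l(K_{n-l,l}).$$

*The signal term.* By Lemma 4.3, the term $l=0$ equals $\rho^n\phi_n(\theta^{\otimes d}+o(1))$.

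*The mixed terms.* Let $1\le l<n$, and divide the norm of the $l$-th term by $\rho^n\phi_n$. By Lemmas 3.2, 4.2 and 4.3, w.o.p. the result is at most $o(1)$ plus
$$\binom nl\rho^{-l}\sqrt{l!}\,(kl+2)^2(kl)^{kl/4}\,\frac{q_{n-l}}{p_n}\le\left(\frac{C_k\,n\,l^{(k-2)/4}}{\rho\,n^{k/2}}\right)^l\le\left(\frac{C_k}\Lambda\right)^l.$$
For large $\Lambda$, these bounds sum to at most $C_k/\Lambda$.

*The noise term.* The term $l=n$ is $\xi\doteq I_n(K_{0,n})/n!$, a function of $G$ alone. Lemma 4.2 gives $\sqrt{\phi_n}\ge(n^{(k-2)/4}/C_k)^n$, and hence $\rho^n\sqrt{\phi_n}\ge(\Lambda/C_k)^n\ge2^n$ for large $\Lambda$. For odd $k$, Lemmas 3.2 and 4.3 give, w.o.p.,
$$\|\xi\|\le(1+o(1))\sqrt{q_n/n!}\;N^{1/4}\le2\sqrt{\phi_n}\,N^{1/4}.$$
For even $k$, they give
$$\|\xi\|_{\rm op}\le(C_kn^{(k-2)/4})^n\le(C_k/\Lambda)^n\rho^n\phi_n,$$
so $\xi$ can be absorbed into $E$. ∎

## 5 Weighted Ergodic Averages of High Temperature Glauber Dynamics

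We now recover $B_n$ from the trajectory. Fix $n\ge3$, and let $\omega_1,\dots,\omega_{2n}$ solve the Vandermonde system
$$\sum_{j=1}^{2n}\omega_j\,j^{\,r}=\mathbf 1\{r=n\},\qquad0\le r<2n.$$
These numbers depend only on $n$. Run Algorithm 1 with
$$L=2n,\qquad\beta_j=\frac j{\lambda N^{k/2+2}},\qquad T_{\rm av}=N^{2(k+1)n+6},\qquad w_j=\frac{N^{1/4}}{\sqrt{\phi_n}}\Big(\frac{\lambda_{\rm ALG}}{\beta_1}\Big)^n\omega_j.\tag{5.1}$$

**Theorem 5.1 (Recovery of the $n$-th Coefficient).** *If $\lambda\ge N^{1/5}$, then w.o.p. $\|N^{-1/4}\sqrt{\phi_n}\,h-B_n\|=O(\rho^n/N)$.*

*Proof.* Work on the event of Lemma 3.1, where $\max|H|\le2\lambda N$. Note that $(\lambda_{\rm ALG}/\beta_1)^n=\rho^nN^{(k+1)n}$.

*The extrapolation error.* For complex $\beta$ with $|\beta|\le1/(4\lambda N)$, we have $|\mathbb E_\pi e^{\beta H}|\ge2-\sqrt e$. So $M$ is analytic on this disc, and $\|M(\beta)\|\le5N$ there. By Cauchy's estimates, the terms of order at least $2n$ in $M(\beta_j)$ have total norm $O(N(\lambda N\beta_j)^{2n})=O(N^{1-(k+2)n})$. The weights $\omega_j$ cancel all lower terms except the $n$-th. Thus
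$$\Big\|\Big(\frac{\lambda_{\rm ALG}}{\beta_1}\Big)^n\sum_j\omega_jM(\beta_j)-B_n\Big\|=O(\rho^nN^{1-n}).$$

*The averaging error.* We use the standard spectral Chernoff argument [Lez98]. Let $\mu$ be the Gibbs measure at $\beta_j$. As $\beta_j\max|H|\le1$, both $d\mu/d\pi$ and the flip rates are bounded above and below by universal constants. Comparison with the simple random walk gives a spectral gap of at least $c$.

Let $f$ be an entry of $x^{\otimes d}-M(\beta_j)$, so that $\mu(f)=0$ and $|f|\le2$. If $\psi$ is a unit vector in $L^2(\mu)$ with standard deviation $u$, then $|\mu(f\psi^2)|\le6u$. Hence the generator plus $sf$ has top eigenvalue at most $\sup_u(6|s|u-cu^2)=9s^2/c$. By the Feynman–Kac formula, from any initial state $x$,
$$\mathbb E_x\exp\Big(s\int_0^{T_{\rm av}}f(\tilde X_t)\,dt\Big)\le\mu(x)^{-1/2}e^{9s^2T_{\rm av}/c}.$$

Optimizing over $s$, the time average of $f$ exceeds $N^{-(k+1)n-2}$ in absolute value with probability at most $C2^{N/2}e^{-cN^2}$. A union bound gives $\|\bar M_j-M(\beta_j)\|\le N^{-(k+1)n-1}$ for all $j$, w.o.p. This contributes $O(\rho^n/N)$. ∎

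## 6 Exact Recovery at Every Constant Multiple of the Algorithmic Threshold

This section proves the formal version of Theorem 1.1. We say that the second phase *locks on* $[T_0,T]$ if $X_t=x^\star$ throughout this interval, or if $k$ is even and $X_t=-x^\star$ throughout it.

**Theorem 6.1 (Persistent Exact Recovery).** *For every $k\ge3$ and $\beta>0$ there is $C_{\beta,k}$ with the following property. Fix an integer $\ell\ge1$, and suppose $\lambda\ge C_{\beta,k}(N/\ell)^{(k-2)/4}$. Let $n$ be the least odd integer with $n\ge\max\{\ell,n_0(k)\}$, and run Algorithm 1 with the parameters (5.1). Then there is $\gamma>0$ such that, for all large $N$ and $2\le T_0\le T\le{\rm poly}(N)$,*
$$\mathbb P\big[\text{the second phase locks on }[T_0,T]\big]\ge1-3Ne^{-T_0/2}-e^{-N^\gamma}.$$

We first isolate what the second phase needs from $h$. Let $c_0=\frac14\operatorname{sech}5$.

**Definition 6.2 (Warm Fields).** For odd $k$, fix a deterministic $a>0$ and a vector $\zeta$ that is a function of $G$ alone. We call $h$ *warm* if
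$$h=ax^\star+\zeta+e,\qquad\|\zeta\|\le2\sqrt N,\qquad\|e\|\le c_0\,a\sqrt N.$$
For even $k$, we call $h$ *warm* if $h=\alpha I+\alpha'(\theta\theta^\top+E)$ for some $\alpha\in\mathbb R$, $\alpha'>0$ and $\|E\|_{\rm op}\le c_0$.

**Theorem 6.3 (Exact Recovery from a Warm Field).** *Suppose $\lambda\ge N^{1/5}$. If $k$ is odd, suppose also that $a\ge N^{-1/4}$ and $\lambda a^{k-2}\ge C_{\beta,k}$. Then, for $2\le T_0\le T\le{\rm poly}(N)$, Steps 3 and 4 of Algorithm 1 fail to lock on $[T_0,T]$ with probability at most*
$$\mathbb P[h\text{ is not warm}]+3Ne^{-T_0/2}+e^{-N^\gamma}$$
*for some $\gamma>0$ and all large $N$.*

### 6.1 From Critical Correlation to Exact Recovery

**Lemma 6.4.** *There is $u_*=u_*(\beta,k)$ such that, for $\lambda\ge N^{1/5}$, the following holds w.o.p. over $G$. Start Glauber dynamics at $\beta$ from any state whose correlation $m_0$ satisfies $m_0\ge N^{-1/3}$ and $\lambda m_0^{k-1}\ge u_*$. Then the chain is at $x^\star$ throughout $[T_0,T]$, except with probability at most*
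$$Ne^{-T_0/2}+3^{-N^{2/3}/4}+NTe^{-c_k\beta\lambda}.$$

*Proof.* Let $D(x)$ be the Hamming distance from $x$ to $x^\star$. We first bound the disorder near $x^\star$.

The Fourier coefficients of $H_0$ are independent centered Gaussians. Their variances $s_S$ depend only on $|S|$, vanish for $|S|>k$, and sum to $N$. By symmetry, $\sum_{S\ni i}s_S\le k$, and $\sum_{S\ni i,j}s_S\le k^2/(N-1)$ for $i\neq j$. Consequently
$$\operatorname{Var}\partial_iH_0(x^\star)\le k,\qquad\operatorname{Var}\big(\partial_iH_0(x)-\partial_iH_0(x^\star)\big)\le C_kD(x)/N.$$
For $D(x)<N^{2/3}$, the last difference exceeds $N^{0.19}$ in absolute value with probability at most $2\exp(-c_kN^{0.71})$. There are $\exp(O(N^{2/3}\log N))$ such pairs $(x,i)$. So w.o.p.
$$|\partial_iH_0(x)|\le2N^{0.19}\quad\text{for all }i\text{ and all }x\text{ with }D(x)<N^{2/3}.\tag{6.1}$$
Assume (6.1) and the event of Lemma 3.1.

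Let $\mathcal R=\{x:m(x)\ge m_0/2\}$ and $\Delta(x)=\frac k2\lambda(m(x)/2)^{k-1}$. Let $b(x)$ be the sum over $i$ of the probability that an update of site $i$ at $x$ selects $-x_i^\star$. By (3.2), for $x\in\mathcal R$,
$$b(x)\le\#\{i:|\partial_iH_0(x)|>\Delta(x)\}+Ne^{-2\beta\Delta(x)}.$$
The first term is at most $C_kN/\Delta(x)^2$. We claim that $b(x)\le D(x)/4$ on $\mathcal R\setminus\{x^\star\}$.

- If $D(x)\ge N/4$, use $\Delta(x)\ge c_ku_*$ and take $u_*$ large.
- If $N^{2/3}\le D(x)<N/4$, then $\Delta(x)\ge c_k\lambda$, so $b(x)=O(N^{3/5})$.
- If $D(x)<N^{2/3}$, the first term vanishes by (6.1), so $b(x)\le Ne^{-c_k\beta\lambda}$.

Until the chain leaves $\mathcal R$ or hits $x^\star$, the distance $D$ thus increases at rate at most $D/4$ and decreases at rate at least $3D/4$. Both $3^{D(X_t)}$ and $e^{t/2}D(X_t)$, stopped at that time, are supermartingales. The first shows that the chain leaves $\mathcal R$ before hitting $x^\star$ with probability at most $3^{-Nm_0/4}$. The second shows that it has not stopped by time $T_0$ with probability at most $Ne^{-T_0/2}$. Finally, the chain leaves $x^\star$ at rate $b(x^\star)\le Ne^{-c_k\beta\lambda}$. ∎

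### 6.2 Reaching Critical Correlation via Reverse Planting

The last two steps of the next proof adapt [DS26a, §§6.4–6.5].

**Lemma 6.5.** *Let $k$ be odd, and assume the hypotheses of Theorem 6.3. Then w.o.p. either $h$ is not warm, or by time $2$ the second phase visits a state with $m\ge N^{-1/3}$ and $\lambda m^{k-1}\ge u_*$.*

*Proof.* All pathwise claims below are made on the event that $h$ is warm and the bounds of Lemma 3.1 hold. Put $\bar a=\min\{a,1\}$ and $a_0=c_0^2\bar a$.

*Step 1: the initial correlation.* Let $t_i=x_i^\star(\tanh h_i-\tanh\zeta_i)$. At least $N/2$ coordinates satisfy both $|\zeta_i|\le4$ and $|e_i|\le a/2$. Each of these has $t_i\ge\frac{\bar a}2\operatorname{sech}^25=8a_0$.

A coordinate can have $t_i<0$ only if $|e_i|>a$. In that case $|t_i|\le\min\{2,|e_i|\}\le2\bar ae_i^2/a^2$. Summing over $i$ gives
$$\frac1N\sum_it_i\ge4a_0-2a_0=2a_0.$$

Since $\zeta$ is independent of $x^\star$ and $Na_0^2\ge c\sqrt N$, Hoeffding's inequality gives $\langle x^\star,\tanh\zeta\rangle\ge-Na_0/2$ w.o.p. Applied to the rounding, it gives $\langle x^\star,X_0-\tanh h\rangle\ge-Na_0/2$ w.o.p. Hence $m(X_0)\ge a_0$. If $a\ge1$, this already proves the lemma, so assume $a<1$.

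*Step 2: growth up to a stopping time.* Let $X^{(s)}$ be the state after $s$ updates, and set
$$m_s=m(X^{(s)}),\qquad u_s=\lambda m_s^{k-1},\qquad\eta_s=\tfrac1N\big\langle x^\star,\tanh(\beta\nabla H_0(X^{(s)}))-X^{(s)}\big\rangle.$$
Let $\mathcal F_s$ be generated by $G,x^\star,h,X_0$ and the first $s$ updates. Then
$$N\,\mathbb E[m_{s+1}-m_s\mid\mathcal F_s]=\eta_s+\frac1N\sum_ix_i^\star\big[\tanh(\beta\partial_iH)-\tanh(\beta\partial_iH_0)\big](X^{(s)}).$$
Suppose $m_s\ge a_0/2$ and $u_s<u_*$. By (3.2), every summand is nonnegative. At least half of the sites have $|\partial_iH_0|\le C_k$, and at these sites both arguments of $\tanh$ are bounded in terms of $\beta$ and $k$. So the right side is at least $\eta_s+2c_1u_s$ for some $c_1=c_1(\beta,k)>0$.

Let $\tau$ be the first $s$ at which one of the following holds:
$$\text{(i) }u_s\ge u_*,\qquad\text{(ii) }m_s<a_0/2,\qquad\text{(iii) }s=N,\qquad\text{(iv) }|\eta_s|>c_1u_s.$$
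By the maximal Azuma inequality, w.o.p. the martingale part of $m_s$ stays within $a_0/8$ of zero for all $s\le N$. Then, for $r\le s\le\tau$,
$$m_s-m_r\ge\frac{c_1}N\sum_{r\le j<s}u_j-\frac{a_0}4.\tag{6.2}$$
In particular $m_s\ge z_s\doteq\frac34a_0+\frac{c_1}N\sum_{j<s}u_j$. This rules out (ii) at time $\tau$.

For $s<\tau$ we have $z_{s+1}\ge z_s+c_1\lambda z_s^{k-1}/N$ and $z_s\le1$. So $z_s$ spends at most $1+N/(c_1\lambda(2^{i-1}a_0)^{k-2})$ steps in the interval $[2^{i-1}a_0,2^ia_0)$. Summing over $0\le i\le O(\log N)$ gives $\tau<N$ when $\lambda a^{k-2}$ is large. This rules out (iii).

Finally, (6.2) gives $m_j\le2m_\tau$ for $j\le\tau$. Together with $z_\tau\le m_\tau$, this yields
$$\sum_{j<\tau}u_j^2\le2^{k-1}u_\tau\sum_{j<\tau}u_j\le C_{\beta,k}\,Nu_\tau m_\tau.\tag{6.3}$$

*Step 3: ruling out (iv).* Define a null law $\mathbb Q$ as follows. The triple $(G,x^\star,h)$ keeps its law, $X_0$ is drawn from $\nu_\zeta$, and the updates use $H_0$ in place of $H$. Under $\mathbb Q$, the vector $x^\star$ is independent of $G$ and the trajectory. Given these, $\eta_s$ is a Rademacher sum with variance at most $4/N$. Hence $\mathbb E_{\mathbb Q}e^{N\eta_s^2/16}\le\sqrt2$.

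Let $\mathcal L_s=d\mathbb P/d\mathbb Q$ on $\mathcal F_s$. Since $\tau\le N$,
$$\mathbb E_{\mathbb P}\big[e^{N\eta_\tau^2/16}/\mathcal L_\tau\big]=\mathbb E_{\mathbb Q}\,e^{N\eta_\tau^2/16}\le\sqrt2\,(N+1).$$
By (3.1) and (3.2), the process
$$\mathcal L_s\exp\Big(-\|h-\zeta\|^2-C_k\beta^2\sum_{j<s}u_j^2\Big),$$
stopped at $\tau$, is a $\mathbb P$-supermartingale with mean at most one. Apply Markov's inequality at level $e^{Na^2}$ to both quantities and add the logarithms. We obtain, w.o.p.,
$$\frac{N\eta_\tau^2}{16}\le2Na^2+\|h-\zeta\|^2+C_k\beta^2\sum_{j<\tau}u_j^2.$$

Now use $\|h-\zeta\|^2\le4Na^2$, the bound $a\le Cm_\tau$, and (6.3). They give
$$\frac{\eta_\tau^2}{u_\tau^2}\le C_{\beta,k}\Big(\frac{m_\tau^2}{u_\tau^2}+\frac{m_\tau}{u_\tau}\Big),\qquad\frac{m_\tau}{u_\tau}=\frac1{\lambda m_\tau^{k-2}}\le\frac{C_k}{\lambda a^{k-2}}.$$
When $\lambda a^{k-2}$ is large, $\eta_\tau^2\le c_1^2u_\tau^2$, which rules out (iv).

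Thus (i) holds at $\tau$, and $m_\tau\ge a_0/2\ge N^{-1/3}$. The first $N$ updates occur before time $2$ w.o.p. ∎

### 6.3 Proofs of Theorems 6.3 and 6.1

*Proof of Theorem 6.3.* For odd $k$, combine Lemmas 6.5 and 6.4 by the strong Markov property, and note that $Ne^{-(T_0-2)/2}\le3Ne^{-T_0/2}$.

For even $k$, let $\hat v$ be a top unit eigenvector of a warm $h$. Comparing its Rayleigh quotient with that of $\theta$ gives $\langle\hat v,\theta\rangle^2\ge1-2c_0$. Replacing $x^\star$ by $-x^\star$ does not change $H$, so we may assume $\|\hat v-\theta\|^2\le4c_0$. Each coordinate of $\hat v$ with the wrong sign contributes at least $1/N$ to this squared distance. Hence $m(X_0)\ge1-8c_0\ge1/2$, and Lemma 6.4 applies. ∎

*Proof of Theorem 6.1.* Since $n\ge\ell$, we have $\Lambda\ge C_{\beta,k}$. Also $\lambda\ge N^{1/5}$ for large $N$. If $C_{\beta,k}$ is large, Theorems 4.1 and 5.1 show that $h$ is warm w.o.p. For odd $k$, the parameters are
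$$a=\rho^n\sqrt{\phi_n}\,N^{-1/4},\qquad\zeta=N^{1/4}\xi/\sqrt{\phi_n}.$$
Since $\rho^n\sqrt{\phi_n}\ge2^n$, we have $a\ge N^{-1/4}$ and $\lambda a^{k-2}\ge\rho\,2^{n(k-2)}\ge\Lambda$. Theorem 6.3 completes the proof. ∎

## 7 Faster Recovery at Constant Temperature

This section proves the formal version of Theorem 1.2.

**Theorem 7.1 (Exact Recovery with One Averaging Stage).** *For every $k\ge3$ there is $\beta_*=\beta_*(k)\in(0,1/4]$ with the following property. Fix $\beta>0$, and let $\lambda\ge C_{\beta,k}\lambda_{\rm ALG}$. Suppose that*
$$0<\beta_1\le\beta_*,\qquad\varepsilon\doteq\beta_1\lambda N^{-(k-2)/2}\le N^{-1/5},\qquad\varepsilon^{-2}N\log^2N\le T_{\rm av}\le{\rm poly}(N).$$
*Run Algorithm 1 with $L=1$ and $w_1=N^{1/4}\lambda_{\rm ALG}/(\beta_1\sqrt{p_1})$. Then, for $3\log N\le T\le{\rm poly}(N)$, the second phase locks on $[3\log N,T]$ with probability $1-o(1)$.*

The largest admissible $\beta_1$ gives $\varepsilon^{-2}N=O(N^{k/2})$. When $\lambda\le N^{(k-2)/2-1/5}$, we may take $\beta_1=\beta=\beta_*$. These are the two assertions of Theorem 1.2.

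Set $\delta=\beta_1/\lambda_{\rm ALG}$, so that $\varepsilon=\rho\delta$ and $\delta\le N^{-d/4}$. With $g_\star(x)=\langle\theta,x\rangle$ we have $\beta_1V=\varepsilon g_\star^k$. Let $U$ be this function truncated to $[-1,1]$, and define the probability measures
$$\mu_0\propto e^{\beta_1H_0}\pi,\qquad\mu\propto e^U\mu_0.$$
Let $F(x)=x$ for odd $k$, and $F(x)=xx^\top-I$ for even $k$.

### 7.1 Linear Response at Constant Temperature

**Lemma 7.2.** *We have $\|\mu(F)-\mu_0(F)-\varepsilon p_1\theta^{\otimes d}\|=o_{\mathbb P}(\varepsilon)$. With probability $1-o(1)$, we also have $\|\mu_0(F)\|\le2\sqrt{p_1}\,\delta N^{1/4}$ for odd $k$, and $\|\mu_0(F)\|_{\rm op}\le C_k\delta$ for even $k$.*

*Proof.* Let $W=\exp(\beta_1H_0-\beta_1^2N/2)$. For two states $x,x'$, write $g=\langle x,x'\rangle/\sqrt N$. Then $\mathbb E[W(x)W(x')]=e^s$, where $s=\delta^2g^k$ and $|s|\le\beta_*^2g^2$. The kernel $\psi=\langle F(x),F(x')\rangle$ satisfies $|\psi|\le N^{d/2}(1+g^2)$. Under $\pi\otimes\pi$ we have $\mathbb Ee^{g^2/4}\le\sqrt2$. So for fixed $r$,
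$$\big\||s|^re^{|s|}\big\|_{L^2}=O(\delta^{2r}),\qquad\big\|\psi|s|^re^{|s|}\big\|_{L^2}=O(N^{d/2}\delta^{2r}).\tag{7.1}$$
In particular $\mathbb E_\pi W$ has mean $1$ and variance $O(\delta^2)$, so $\mathbb E_\pi W=1+o_{\mathbb P}(1)$.

*The noise.* Expand in Wick polynomials:
$$\mathbb E_\pi[FW]=\sum_{r\ge1}\delta^rA_r,\qquad A_r=\frac1{r!}I_r\big(\mathbb E_\pi[F\otimes y^{\otimes kr}]\big).$$
By orthogonality and (7.1),
$$\mathbb E\Big\|\sum_{r\ge r_0}\delta^rA_r\Big\|^2=\mathbb E_{\pi\otimes\pi}\Big[\psi\sum_{r\ge r_0}\frac{s^r}{r!}\Big]=O(N^{d/2}\delta^{2r_0}).\tag{7.2}$$
Taking $r_0=1$ gives $\|\mu_0(F)\|=O_{\mathbb P}(1)$.

The first term is $A_1=I_1(K_{0,1})$. For odd $k$ we have $p_1=q_1$, so Lemmas 3.2 and 4.3 give $\|A_1\|\le(1+o(1))\sqrt{p_1}N^{1/4}$ w.o.p. The bound (7.2) with $r_0=2$ finishes this case.

For even $k$, the same lemmas give $\|A_1\|_{\rm op}\le C_k$ w.o.p. The kernel of $A_2$ is a sum of diagrams as in (4.1), not necessarily connected. In a flattening counted by $\sigma$, each side has an odd number of legs, so some block meets both sides. By (4.2), $\sigma=O(1)$, and hence $\mathbb E\|A_2\|_{\rm op}\le{\rm polylog}(N)$. By (7.2), the terms with $r\ge3$ have total norm $O_{\mathbb P}(\sqrt N\delta^3)=o_{\mathbb P}(\delta)$. This finishes the even case.

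*The signal.* Write $e^U=\text{const}+\varepsilon\varphi$, where
$$\varphi=\varphi_1+\varphi_2,\qquad\varphi_1=g_\star^k-\mathbb E_\pi g_\star^k,\qquad|\varphi_2|\le C\varepsilon g_\star^{2k}.$$
The constant is $1+O(\varepsilon)$, and
$$\mu(F)-\mu_0(F)=\varepsilon\,\frac{\mu_0(F\varphi)-\mu_0(F)\mu_0(\varphi)}{\mu_0(e^U)}.\tag{7.3}$$
By (7.1), $\mathbb E_\pi[\varphi W]$ has mean $O(\varepsilon)$ and variance $O(\delta^2)$. Hence $\mu_0(\varphi)=o_{\mathbb P}(1)$ and $\mu_0(e^U)=1+o_{\mathbb P}(1)$.

It remains to evaluate $\mu_0(F\varphi)$. Regard $\Psi=\psi(e^s-1)$ as a function of the entrywise product $x\odot x'$. It is invariant under permutations of the coordinates, and $\|\Psi\|_{L^2}=O(1)$ by (7.1). Parseval's identity gives $|\widehat\Psi(S)|=O\big(\binom N{|S|}^{-1/2}\big)$. For $i=1,2$,
$$\mathbb E\big\|\mathbb E_\pi[F\varphi_i(W-1)]\big\|^2=\sum_S\widehat\varphi_i(S)^2\,\widehat\Psi(S).$$
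For $i=1$ this is $O(N^{-1/2})$, since $\varphi_1$ has bounded norm and lives on Fourier levels $1,\dots,k$. For $i=2$ it is $O(\varepsilon^2)$.

Finally, $\|\mathbb E_\pi[F\varphi_2]\|=O(\varepsilon)$ by Bessel's inequality, and $\mathbb E_\pi[F\varphi_1]=K_{1,0}=p_1\theta^{\otimes d}+o(1)$ by Lemma 4.3. Substituting these estimates into (7.3) completes the proof. ∎

### 7.2 The Ergodic Average

We use two results from the literature.

- **Mixing [AJKPV23].** There are universal $A,B>0$ with the following property. Suppose $\alpha=\max_x\|\nabla^2H'(x)\|_{\rm op}\le A$, and let $\mu'\propto e^{H'}$. Then discrete-time Glauber dynamics for $\mu'$ has spectral gap at least $1/((1+B\alpha)N)$. It is within total variation distance $\eta$ of $\mu'$ after $O\big(N^{1+B\alpha}[\log\log(1/\min\mu')+\log(1/\eta)]\big)$ updates.
- **Matrix Bernstein inequality [NSW23].** Let $(Z_j)$ be a stationary Markov chain with absolute spectral gap at least $c$. Let $f$ take values in symmetric $N\times N$ matrices, with $\mathbb Ef=0$, $\|f\|_{\rm op}\le b$ and $\|\mathbb Ef^2\|_{\rm op}\le b'$. Then, with $c'>0$ depending only on $c$,
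$$\mathbb P\Big[\Big\|\sum_{j=1}^Jf(Z_j)\Big\|_{\rm op}\ge t\Big]\le2N^2\exp\Big(-\frac{c't^2}{Jb'+bt}\Big).$$

**Lemma 7.3.** *If $\beta_*$ is small enough, then $\|\bar M_1-\mu(x^{\otimes d})\|_{\rm op}=o_{\mathbb P}(\varepsilon)$.*

*Proof.* By Lemma 3.1, we can choose $\beta_*$ so that w.o.p. the mixing theorem applies to $\mu_0$ with $B\alpha\le1/10$. Call the continuous-time Glauber dynamics for $\mu_0$, started from $\pi$, the *null chain*. It has a constant spectral gap, and at time $t_0=N^{1/8}$ it is within $o(1)$ of $\mu_0$ in total variation. Since $|U|\le1$, Glauber dynamics for $\mu$ also has a constant spectral gap, by comparison.

*Reduction to a stationary chain.* By sign symmetry, both $\mu_0$ and the state of the null chain are uniform after averaging over $G$. Consider the relative entropy of the null trajectory with respect to the true one on $[0,t_0]$. By (3.1) and Jensen's inequality, its average over $G$ is at most
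$$t_0\sum_i\mathbb E_\pi(\varepsilon\,\partial_ig_\star^k)^2\le t_0\,\varepsilon^2k\,\mathbb E_\pi g_\star^{2k}=o(1).$$
Likewise $\mathbb E\,d_{\rm TV}(\mu_0,\mu)\le C\,\mathbb E_\pi|U|=o(1)$. By Pinsker's inequality, we can couple $\tilde X$ with a stationary Glauber chain $Z$ for $\mu$ so that $\tilde X_{t_0}=Z_{t_0}$ with probability $1-o(1)$.

The two chains have the same rates at every state with $|g_\star|\le N^{1/(10k)}$, because the truncation is inactive at such a state and at its neighbors. The expected number of visits of $Z$ to other states by time $T_{\rm av}$ is at most
$$(1+NT_{\rm av})\,e^2\,\pi\big(|g_\star|>N^{1/(10k)}\big)=o(1).$$
So with probability $1-o(1)$ the chains agree on $[t_0,T_{\rm av}]$. Their averages then differ by $O(Nt_0/T_{\rm av})=o(\varepsilon)$.

*The stationary average.* For odd $k$, the spectral gap shows that each coordinate of the time average of $Z$ has variance $O(1/T_{\rm av})$. The error is $O_{\mathbb P}(\sqrt{N/T_{\rm av}})=o_{\mathbb P}(\varepsilon)$.

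For even $k$, the measure $\mu$ is centered, so the Poincaré inequality shows that $\Sigma=\mu(xx^\top)$ has operator norm $O(1)$. Thus $f=xx^\top-\Sigma$ satisfies the matrix Bernstein inequality with $b,b'=O(N)$. Apply it to $(Z_{t+j})_{j\geq0}$, and integrate the resulting bound on the expected norm over $t\in[0,1]$. The error is $O_{\mathbb P}(\sqrt{N\log N/T_{\rm av}})=o_{\mathbb P}(\varepsilon)$. ∎

### 7.3 Proof of Theorem 7.1

For even $k$, Lemmas 7.2 and 7.3 give
$$\bar M_1=I+\varepsilon p_1(\theta\theta^\top+E),\qquad\|E\|_{\rm op}\le C_k/\rho+o_{\mathbb P}(1).$$

For odd $k$, they give $h=ax^\star+\zeta+e$, where
$$a=\rho\sqrt{p_1}\,N^{-1/4},\qquad\zeta=w_1\mu_0(x),\qquad\|e\|=o_{\mathbb P}(a\sqrt N).$$
Here $\zeta$ is a function of $G$ alone, and $\|\zeta\|\le2\sqrt N$ with probability $1-o(1)$. Moreover $a\ge N^{-1/4}$ and $\lambda a^{k-2}\ge\rho^{k-1}$.

In both cases, if $\rho\ge C_{\beta,k}$, then $h$ is warm with probability $1-o(1)$. Theorem 6.3 with $T_0=3\log N$ completes the proof. ∎

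## References

- **[AJKPV23]** N. Anari, V. Jain, F. Koehler, H. T. Pham, T.-D. Vuong. Universality of spectral independence with applications to fast mixing in spin glasses. arXiv:2307.10466.
- **[BBvH23]** A. S. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.*, 2023.
- **[BCR20]** G. Biroli, C. Cammarota, F. Ricci-Tersenghi. How to iron out rough landscapes and get optimal performances. arXiv:1905.12294.
- **[BGJ20]** G. Ben Arous, R. Gheissari, A. Jagannath. Algorithmic thresholds for tensor PCA. *Ann. Probab.*, 2020.
- **[BLNvH24]** A. S. Bandeira, K. Lucca, P. Nizić-Nikolac, R. van Handel. Matrix chaos inequalities and chaos of combinatorial type. arXiv:2412.18468.
- **[DDB20]** A. Dieuleveut, A. Durmus, F. Bach. Bridging the gap between constant step size stochastic gradient descent and Markov chains. *Ann. Statist.*, 2020.
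- **[dG99]** V. de la Peña, E. Giné. *Decoupling.* Springer, 1999.
- **[DS26a]** A. Das, T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part I: Glauber dynamics. arXiv:2610.16705.
- **[DS26b]** A. Das, T. Schramm. Averaged annealed Markov chains achieve the algorithmic threshold for tensor PCA, Part II: Langevin dynamics. arXiv:2610.38206.
- **[KMW24]** D. Kunisky, C. Moore, A. S. Wein. Tensor cumulants for statistical inference on invariant distributions. arXiv:2404.18735.
- **[KWB22]** D. Kunisky, A. S. Wein, A. S. Bandeira. Notes on computational hardness of hypothesis testing. arXiv:1907.11636.
- **[KX26]** P. K. Kothari, J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. *SODA*, 2026.
- **[Led94]** M. Ledoux. Semigroup proofs of the isoperimetric inequality in Euclidean and Gauss space. *Bull. Sci. Math.*, 1994.
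- **[Lez98]** P. Lezaud. Chernoff-type bound for finite Markov chains. *Ann. Appl. Probab.*, 1998.
- **[Li25]** Z. Li. A smooth computational transition in tensor PCA. arXiv:2509.09904.
- **[LS59]** V. P. Leonov, A. N. Shiryaev. On a method of calculation of semi-invariants. *Theory Probab. Appl.*, 1959.
- **[NSW23]** J. Neeman, B. Shi, R. Ward. Concentration inequalities for sums of Markov dependent random matrices. arXiv:2303.02150.
- **[Pis86]** G. Pisier. Probabilistic methods in the geometry of Banach spaces. *Lecture Notes in Math.* 1206, 1986.
- **[RM14]** E. Richard, A. Montanari. A statistical model for tensor PCA. *NeurIPS*, 2014.
- **[WDL26]** S. Wei, A. Damian, J. D. Lee. Improved high-dimensional estimation with Langevin dynamics and stochastic weight averaging. arXiv:2603.06028.
- **[WEM19]** A. S. Wein, A. El Alaoui, C. Moore. The Kikuchi hierarchy and tensor PCA. *FOCS*, 2019.

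## Appendix A. Proof of Lemma 3.2

Let $X=\sum_ig_iA_i$ be a $d_1\times d_2$ matrix with i.i.d. standard Gaussian $g_i$. Let $s_1$ and $s_2$ be the operator norms of the vertical and horizontal concatenations of the $A_i$. Let $s_3$ be the operator norm of the matrix whose rows are the vectorized $A_i$. The noncommutative Khintchine inequality and its strong form from [BBvH23] state that
$$\mathbb E\|X\|_{\rm op}\le C\sqrt{\log(d_1+d_2)}\,(s_1+s_2),\tag{A.1}$$
$$\mathbb E\|X\|_{\rm op}\le C\big(s_1+s_2+\log^{3/2}(d_1+d_2)\,s_3\big).\tag{A.2}$$
See [BLNvH24] for these formulations.

*Decoupling one slot.* We use Pisier's rotation argument [Pis86] with a small angle, as in [Led94]. Let $l\ge1$, let $P(G)=I_l(K)$, and let $G_\alpha=G\cos\alpha+G'\sin\alpha$. Mehler's formula gives $\mathbb E[P(G_\alpha)\mid G]=(\cos\alpha)^lP(G)$. The pair $(G_\alpha,\partial_\alpha G_\alpha)$ has the same law as $(G,G')$. Therefore
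$$(1-\cos^l\alpha)\,\mathbb E\|P(G)\|_{\rm op}\le\mathbb E\|P(G)-P(G_\alpha)\|_{\rm op}\le\alpha\,\mathbb E\|DP(G)[G']\|_{\rm op}.$$
Take $\alpha=l^{-1/2}$, so that $\cos^l\alpha\le e^{-1/2}$. Since $DP(G)[G']=l\,I_{l-1}(K[G'])$,
$$\mathbb E\|I_l(K)\|_{\rm op}\le3\sqrt l\;\mathbb E\|I_{l-1}(K[G'])\|_{\rm op}.\tag{A.3}$$

*Iteration.* Given $G$, the matrix on the right of (A.3) is linear in $G'$. Its parameters are $s_i=\|I_{l-1}(K^{(i)})\|_{\rm op}$. Here $K^{(1)}$ and $K^{(2)}$ merge one slot into the row index and the column index, respectively. The kernel $K^{(3)}$ uses that slot as its row index and both original matrix indices as its column index. By definition,
$$\sigma(K^{(i)})\le\sigma(K)\ \text{ and }\ v(K^{(i)})\le v(K)\quad(i=1,2),\qquad\sigma(K^{(3)})\le v(K).$$

Induction on $l$ with (A.1) and (A.3) gives $\mathbb E\|I_l(K)\|_{\rm op}\le{\rm polylog}(N)\,\sigma(K)$. A second induction uses (A.2) and (A.3), and bounds the $K^{(3)}$ term by the estimate just proved. It gives
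$$\mathbb E\|I_l(K)\|_{\rm op}\le C^l\sqrt{l!}\,\sigma(K)+{\rm polylog}(N)\,v(K).$$
We also have $\mathbb E\|I_l(K)\|\le\sqrt{l!}\,\|K\|$.

*Concentration.* Let $\Phi(G)$ be either norm of $I_l(K)$. Its gradient has norm at most $l\,\|I_{l-1}(K^{(3)})\|_{\rm op}$ almost everywhere. Pisier's inequality [Pis86] states that $\|\Phi-\mathbb E\Phi\|_{L^p}\le C\sqrt p\,\big\|\,\|D\Phi\|\,\big\|_{L^p}$. Combining it with (3.4) and the first expectation bound gives
$$\|\Phi-\mathbb E\Phi\|_{L^p}\le p^{l/2}\,{\rm polylog}(N)\,v(K).$$
Take $p=N^{1/(8l)}$. By Markov's inequality, $\Phi\le\mathbb E\Phi+\frac12N^{1/8}v(K)$ with probability at least $1-e^{-p}$. Together with the bounds on $\mathbb E\Phi$, this proves the lemma. ∎
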